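\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\cH{{\cal H}} \def\cP{{\cal P}} \def\cF{{\cal F}}
\def\Sp{{\rm sp}\,} \def\d{{\rm d}}

\begin{document}

\title{Area spectra in arbitrary representations of Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible spectra of the area operator in all regular
representations of the $SU(2)$ holonomy-flux algebra, without assuming
diffeomorphism invariance. Wherever the area is finite, its spectrum is
a subset of the standard one, and we list the subsets that occur. If
divergent constants may be subtracted, the spectra that occur are
exactly the non-empty closed sets that are stable under addition of
standard eigenvalues. We also show that no self-adjoint operator, in any
of these representations, can both have an Equally Spaced (ES) spectrum
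and reproduce the Poisson brackets of the area at large spin.
\end{abstract}
\maketitle

\section{Introduction}

The discreteness of area is the best known prediction of Loop Quantum
Gravity (LQG) \cite{RS,AL}. In units with $8\pi\gamma l_P^2=1$, an edge
of spin $j$ that crosses a surface contributes $\sqrt{j(j+1)}$. A general
puncture carries a label $\lambda=(j_u,j_d,j_t)$, made of the total spin
above the surface, the total spin below it, and the spin to which these
two couple. It contributes
\beq
a(\lambda)=\tfrac12\sqrt{2j_u(j_u+1)+2j_d(j_d+1)-j_t(j_t+1)}.
\label{a}
\eeq
Simple crossings have $\lambda=(j,j,0)$. The eigenvalues are sums of these
numbers, and they crowd together at large area \cite{AL,BCR}. Black hole
physics has suggested an ES spectrum instead \cite{BM}. Alekseev,
Polychronakos and Smedb\"ack (APS) proposed that a simple crossing should
contribute
\beq
\sqrt{j(j+1)+1/4}=j+1/2 , \label{aps}
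\eeq
as the Duflo ordering prescribes \cite{APS}. Corichi showed that this
does not define an operator on the Ashtekar-Lewandowski (AL) Hilbert
space, because it gives area to edges with $j=0$ \cite{corichi}.

His argument leaves two ways out. One may change the operator: the
contribution $j$, for instance, passes his consistency test
\cite{charles}. One may also change the representation. The uniqueness
theorems \cite{LOST,F} do not forbid this, since they assume a
diffeomorphism invariant state. General representations have been studied
\cite{S02}, but as far as we know the area spectrum has been found only
in particular ones, such as those with a background triad \cite{S10}.

In this note we examine both ways out, with three results. First, in
every regular representation the Riemann sums for the area diverge on one
subspace and converge on its orthogonal complement. There the spectrum
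is a subset of the AL spectrum, of a form that we determine completely.
Second, we classify the spectra that can be reached by subtracting
divergent constants. Their gaps always tend to zero at large area. Third,
we drop Riemann sums altogether. For {\it any} self-adjoint operator with
the correct large-spin commutators, the differences of spectral values
are dense in $\mathbb R$.

The note is organized as follows. Sec.~\ref{sec:2} describes the
representations and the operator orderings. Secs.~\ref{sec:3},
\ref{sec:4} and \ref{sec:5} derive the three results, and each ends with
a precise statement. Sec.~\ref{sec:6} discusses what is and is not
excluded.

\section{Holonomy-Flux Algebras}
\label{sec:2}

We use the Weyl form of the algebra \cite{ST,F}. Paths are piecewise
analytic. Surfaces are two-sided, relatively compact, subanalytic and
analytically embedded. Smearing fields $\xi$ are bounded, subanalytic and
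$su(2)$-valued. The flux through a surface generates a flow on the space
$\overline{\cal A}$ of generalized connections. If a path starts at a
point $v$ of the surface and does not meet it again, its holonomy $h$
becomes $e^{\pm t\xi(v)/2}h$, according to the side on which the path
lies. Paths that miss the surface or run inside it are unaffected. Let
$\cF$ be the group generated by all these flows.

A {\it representation} is a unital $*$-representation of
$C(\overline{\cal A})$ on a Hilbert space $\cH\neq0$, together with a
unitary representation $U$ of $\cF$, such that
\beq
U(\theta)^*\,\Phi\,U(\theta)=\Phi\circ\theta \label{cov}
\eeq
for $\Phi\in C(\overline{\cal A})$ and $\theta\in\cF$. We always assume
{\it regularity}: $U$ is strongly continuous along each flow, so that the
flux operators exist. We do not assume irreducibility, separability or
any symmetry.

Fix a surface $S$. A {\it cell} is a Boolean combination of open
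subanalytic subsets of $S$. Points and segments are therefore cells. Put
$K=SU(2)\times SU(2)$. For $k=(k_u,k_d)\in K$, let $\theta_c(k)$ multiply
on the left by $k_u$ the holonomies that leave the cell $c$ upwards, and
by $k_d$ those that leave it downwards.

If $c$ is open, constant smearing gives the flows
$\theta_c(e^{t\xi/2},e^{-t\xi/2})$. The elements $(\xi,-\xi)$ generate
the Lie algebra of $K$. Hence these flows generate $\theta_c(K)$, and six
conjugates of them provide coordinates near the identity. It follows that
$U_c=U\circ\theta_c$ is a continuous representation of $K$. The same holds
for every cell, because
$\theta_{c\setminus c'}(k)=\theta_c(k)\theta_{c\cap c'}(k)^{-1}$. For
disjoint cells,
\beq
U_{c\cup c'}(k)=U_c(k)U_{c'}(k),\quad [U_c(k),U_{c'}(k')]=0 .
\label{add}
\eeq

Let $J^u,J^d$ be the generators of $U_c$. The flux through $c$ is
$E(c)=\frac12(J^u-J^d)$. The spins of $J^u$, $J^d$ and $J^u+J^d$ form the
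label $\lambda(c)$, whose spectral projections we call $P_c^\lambda$. Since
$K$ is compact, $\sum_\lambda P_c^\lambda=1$. Moreover
$\sqrt{E(c)^2}=a(\lambda(c))$.

The holonomies will enter through the following fact. Choose distinct
points $v_1,\dots,v_m\in S$. At each of them choose an upward and a
downward path that do not return to $S$. Their holonomies represent
$C(K^m)$, covariantly under the left translations $U_{v_i}$. By Mackey's
imprimitivity theorem \cite{folland}, such a covariant pair is a multiple
of the irreducible one on $L^2(K^m)$. Thus
\beq
\cH=L^2(K)^{\otimes m}\otimes{\cal K}. \label{fact}
\eeq
If $c$ contains none of the $v_i$, then $U_c$ commutes with the pair and
so acts on ${\cal K}$ alone. Every label occurs in $L^2(K)$, and the label
$0$ belongs to the constant function.

Consider now the ordering ambiguity. The Clebsch-Gordan series has no
multiplicities. An operator built from $U_c(K)$ and invariant under
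constant internal rotations is therefore a function $f(\lambda(c))$. We
call $f$ an {\it ordering} if $f(\lambda)>f(0)\geq0$ for $\lambda\neq0$
and $f(\lambda)\to\infty$ as $\lambda\to\infty$. The bound
\[
4a^2\geq(j_u-j_d)^2+j_u+j_d
\]
shows that $a$ is an ordering, with least positive value $\sqrt3/4$. So
is $\sqrt{a^2+1/4}$, which extends (\ref{aps}) to all punctures.

Put $g=f-f(0)$. Let $\Sigma_g$ be the set of finite sums of values of
$g$; it has finitely many points in each bounded interval. For a finite
partition $\cP$ of $S$ into non-empty cells, define
\beq
A_\cP=\sum_{c\in\cP}g(\lambda(c)). \label{sum}
\eeq
Limits are taken under refinement of $\cP$, which requires no background
metric. The Riemann sum of $f$ itself is $A_\cP+f(0)|\cP|$. If $f(0)>0$,
it diverges on every vector of every representation. This is the form
that Corichi's objection takes here. The question that remains is what
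happens to (\ref{sum}).

\section{Partitions}
\label{sec:3}

In a general representation there is no spin network basis, and the sums
(\ref{sum}) for different partitions need not commute. We shall get
around this by counting excited cells. The idea is close to the
characterization of Fock space by a number operator \cite{DDR}. A related
localization at finitely many points is known for norm continuous
irreducible representations of gauge groups \cite{JN}.

Put $Q_c=1-P_c^0$ and $N_\cP=\sum_{c\in\cP}Q_c$. By (\ref{add}), $Q_{c'}$
commutes with $U_c$ whenever $c'$ is contained in $c$ or disjoint from it.
Let $\cP'$ refine $\cP$. A vector that is invariant in all subcells of
$c$ is invariant in $c$. Hence
\beq
Q_c\leq\sum_{c'\in\cP',\,c'\subset c}Q_{c'}, \label{sub}
\eeq
and all these projections commute. So $N_\cP\leq N_{\cP'}$, and the two
operators commute.

The spectral projections $F^n_\cP$ of $N_\cP$ for $[0,n]$ therefore
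decrease under refinement, and converge strongly to projections $F^n$.
Each $F^n$ commutes with every $U_c$, since $F^n_\cP$ does once $c$ is a
union of cells of $\cP$. Let $\cH_0$ be the closure of
$\bigcup_nF^n\cH$.

If $\psi\perp\cH_0$, then $F^n_\cP\psi\to0$ for every $n$. Now $A_\cP$
commutes with $N_\cP$, and $A_\cP\geq N_\cP\min_{\lambda\neq0}g(\lambda)$.
In the state $\psi$, the probability that $A_\cP$ lies below any fixed
bound thus tends to zero. The area is infinite.

We turn to $\cH_0$. Call a vector {\it resolved} by $\cP$ if it has a
sharp label in each cell of $\cP$, exactly $n$ of these labels are
non-zero, and it lies in $F^n\cH$. For given $n$ and $\cP$, such vectors
span the range of $F^n(1-F_\cP^{n-1})$, where $F^{-1}_\cP=0$. These
projections converge to $F^n-F^{n-1}$. Resolved vectors therefore span a
dense subspace of $\cH_0$.

Let $\psi$ be resolved by $\cP$, with non-zero labels $\lambda_i$ in the
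cells $c_1,\dots,c_n$, and let $\cP'$ refine $\cP$. Split $\psi$ into joint
eigenvectors of the $Q_{c'}$, $c'\in\cP'$. Each component keeps the labels
$\lambda_i$ and stays in $F^n\cH$, so it has at most $n$ excited cells in
$\cP'$. By (\ref{sub}), each $c_i$ contains at least one of them. Hence
each $c_i$ contains exactly one, say $c_i'$, and there are no others. On
the joint eigenspace in question, (\ref{add}) gives $U_{c_i}=U_{c_i'}$.
Each component is thus resolved by $\cP'$, with the same labels, and
\beq
A_{\cP'}\psi=\sum_{i=1}^ng(\lambda_i)\,\psi . \label{stab}
\eeq
So the Riemann sums are eventually constant on resolved vectors. Resolved
vectors with different eigenvalues are orthogonal, as a common refinement
shows. They define a self-adjoint operator $A$ on $\cH_0$, with pure point
spectrum in $\Sigma_g$, and $e^{itA_\cP}\to e^{itA}$ strongly on $\cH_0$.

Which subsets of $\Sigma_g$ can occur? Let $\beta$ be a finite list of
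pairs $(j_u^i,j_d^i)$. Denote by $T_\beta$ the set of sums
$\sum_ig(j^i_u,j^i_d,j^i_t)$, where each $j_t^i$ runs over its allowed
values. The empty list gives $\{0\}$.

Suppose that a resolved vector $\psi\neq0$ has the list $\beta$. Acting on
it with the $U_{c_i}$ gives a multiple of the representation
$\bigotimes_i(V_{j_u^i}\otimes V_{j_d^i})$ of $K^n$, where $V_j$ is the
spin $j$ space. This subspace lies in $F^n\cH$ and contains every choice
of the $j_t^i$. Hence $T_\beta\subset\Sp A$.

We can also add a puncture to any resolved vector. Refine the partition so
that $n+1$ points are cells, and keep one non-zero resolved component. At
least one of these points, $v$, is unexcited. In the factorization
(\ref{fact}) at $v$, the vector is $1\otimes\psi'$. Replace $1$ by a
function with any label $\lambda\neq0$. In every refinement the cells
other than $\{v\}$ act on $\psi'$ alone. The new vector is therefore
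resolved, and its area is larger by $g(\lambda)$. It follows that $\Sp A$
is the union of the sets $T_\beta+\Sigma_g$ over the lists that occur.

It remains to show that nothing else restricts the spectrum. We shall
construct representations with charges that no holonomy can remove.
Choose a chart in which $S$ is horizontal and contains a segment,
parametrized by $s\in[0,1]$. Given $\theta\in\cF$, the holonomy of every
sufficiently short vertical edge that starts upwards at $s$ is multiplied
on the left by one group element $\rho^u_s(\theta)$. The map
$\rho^u_s:\cF\to SU(2)$ is a homomorphism. Downward edges define
$\rho^d_s$ in the same way.

Along a flow, $\rho^u_s(\theta_t)=e^{t\zeta(s)}$, where $\zeta$ is a
bounded subanalytic function of $s$. Such a function has one-sided limits
everywhere and only finitely many discontinuities \cite{vdD}. For $0<s<1$
we thus obtain homomorphisms $\rho^u_{s\pm}$ and $\rho^d_{s\pm}$, the
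limits from the right and left, which are continuous along flows. For each
flow,
\beq
\rho^u_{s-}(\theta_t)=\rho^u_{s+}(\theta_t)\quad\mbox{for all }t,
\label{dip}
\eeq
except at finitely many $s$.

We say that the {\it end} $s+$ lies in $c$ if $c$ contains some interval
$(s,s+\eta)$ of the segment, and similarly for $s-$. A cell meets the
segment in finitely many points and intervals. Each end therefore lies in
exactly one cell of a partition, and that cell is not a point. The element
$\rho^u_{s\pm}(\theta_c(k))$ is $k_u$ if $s\pm$ lies in $c$, and $1$
otherwise. The same holds for $\rho^d$ and $k_d$.

Given $\beta$, choose distinct $s_i\in(0,1)$ and take
\[
\cH=\cH_{\rm AL}\otimes\bigotimes_i(V_{j_u^i}\otimes V_{j_d^i}).
\]
Holonomies act on $\cH_{\rm AL}$. The group $\cF$ acts on $\cH_{\rm AL}$ as
usual, and on the other factors through $\rho^u_{s_i+}$ and
$\rho^d_{s_i+}$. This is a regular representation of the whole algebra.
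Tensor a spin network having sharp labels on $S$ with a vector having
sharp $j_t^i$. The product is resolved as soon as the punctures of the
network are cells and the ends $s_i+$ lie in different cells. Hence
$\cH_0=\cH$ and $\Sp A=T_\beta+\Sigma_g$. Direct sums give all unions of
these sets. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Every regular representation has a
closed subspace $\cH_0$, independent of the ordering, such that the
Riemann sums (\ref{sum}) converge on $\cH_0$ and diverge on
$\cH_0^\perp$. If $\cH_0\neq0$, the limit has pure point spectrum
\[
\bigcup_{\beta\in{\cal B}}\,(T_\beta+\Sigma_g)\subset\Sigma_g ,
\]
where ${\cal B}$ is a non-empty family of lists. Every such set is the
spectrum in some regular representation with $\cH_0=\cH$.}
\medskip

In particular, the standard area never has an eigenvalue outside the AL
spectrum $\Sigma_a$, and the area gap $\sqrt3/4$ is a bound valid in all
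regular representations.

\section{Counterterms}
\label{sec:4}

An infinite area might still be renormalized. We call a self-adjoint
operator $A$ on $\cH$ a {\it renormalized area} if
\beq
e^{it(A_\cP-z_\cP)}\to e^{itA}\quad\mbox{strongly, for every }t,
\label{ren}
\eeq
along some cofinal family of partitions, with real constants $z_\cP$. This
includes the removal of the zero-point term $f(0)|\cP|$.

Any given points $v_1,\dots,v_m$ are eventually cells. In the
factorization (\ref{fact}), the limit (\ref{ren}) thus has the form
\beq
A=\sum_{i=1}^mg(\lambda(v_i))\otimes1+1\otimes A' , \label{split}
\eeq
with $A'$ self-adjoint on ${\cal K}$. In particular, the labels of points
commute with $A$.

Take $x\in\Sp A$ and $\epsilon>0$. Let $\psi$ be a unit vector in the
spectral subspace of $(x-\epsilon,x+\epsilon)$. There are uncountably many
points and countably many labels. So there are $\lambda_0$ and $\eta>0$
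with $\|P_v^{\lambda_0}\psi\|^2\geq\eta$ for infinitely many $v$. Among
$m'$ such points, the expected number with label $\lambda_0$ is at least
$\eta m'$. For every $m$ we can therefore find $m$ points with
$\prod_iP^{\lambda_0}_{v_i}\psi\neq0$.

By (\ref{split}), the set $m\,g(\lambda_0)+\Sp A'$ then meets
$(x-\epsilon,x+\epsilon)$. Changing the labels at these points, we see
that $x+z$ is within $\epsilon$ of $\Sp A$ for every shift
\[
z=\sum_{i=1}^m\big(g(\lambda_i)-g(\lambda_0)\big).
\]
Let $Z$ be the closure of the set of all these shifts, with $m$ arbitrary.
It is a semigroup containing $0$. If $\lambda_0=0$, it contains
$\Sigma_g$.

If $\lambda_0\neq0$, then $Z$ contains $-g(\lambda_0)<0$ and also positive
numbers, so it is a group. Indeed, for $z>0>z'$ in $Z$ there are positive
integers $p,q$ that make $pz+qz'$ arbitrarily small. Then $(p-1)z+qz'$
approximates $-z$, and $pz+(q-1)z'$ approximates $-z'$. Thus $Z$ contains
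$g(\lambda_0)$, and again it contains $\Sigma_g$. Since $\epsilon$ was
arbitrary,
\beq
\Sp A+\Sigma_g\subset\Sp A . \label{ideal}
\eeq

This forces the levels to crowd. Suppose that a semigroup of non-negative
numbers lies in no lattice $\delta\mathbb Z$. Its differences then form a
dense group, so it contains $\sigma'<\sigma$ that are arbitrarily close.
The numbers $p\sigma+(m-p)\sigma'$, $0\leq p\leq m$, cross
$[m\sigma',m\sigma]$ in steps of $\sigma-\sigma'$, and these intervals
overlap for large $m$. Hence its gaps tend to zero.

Since $a(j,j,2j)=\sqrt{j/2}$, this applies to $\Sigma_g$ for the standard
ordering and for $f=\sqrt{a^2+1/4}$. It also applies if the latter is
redefined to vanish at $\lambda=0$, which is the repair considered in
\cite{corichi}. In each case $g$ has arbitrarily close distinct values.

We now show that, for $g=a$, the condition (\ref{ideal}) is the only one.
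A {\it dipole} of spin $j$ at $s$ is a factor $V_j\otimes V_j$ on which
$\cF$ acts through $\rho^u_{s-}$ and $\rho^u_{s+}$. Take countably many
dipoles at distinct positions, and form their infinite tensor product with
the singlets as reference vectors. By (\ref{dip}), each flow fixes all but
finitely many singlets. Tensoring with $\cH_{\rm AL}$ therefore gives a
regular representation.

A partition {\it cuts} a dipole if its ends lie in different cells. An
uncut singlet is invariant under the $U_c$ of that partition. A cut dipole
whose ends share their cells with no other excitation contributes
$2a(j,0,j)=\sqrt{j(j+1)}$.

Let $\Sigma'$ be the semigroup generated by $\sqrt3/2$ and $\sqrt2$, the
contributions of $j=1/2$ and $j=1$. Its gaps tend to zero. For $r\geq1$,
choose an integer $L_r>0$ such that every number at least $L_r$ is within
$1/r$ of $\Sigma'$. Put $z_0=0$ and $z_r=z_{r-1}+L_r+r+1$.

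Given $x\in\mathbb R$, put $b_r=0$ for $r\leq|x|$. For $r>|x|$, choose
$b_r\in b_{r-1}+\Sigma'$ within $1/r$ of $z_r+x$. This is possible because
$z_r+x-b_{r-1}\geq L_r$. The increment $b_r-b_{r-1}$ is a sum of at most
$2(z_r+r+1)$ generators. Fix disjoint sets $I_r\subset(0,1)$ of that size,
independently of $x$. Place on $I_r$ dipoles of spins $0$, $1/2$ and $1$
whose contributions add up to $b_r-b_{r-1}$. Call the resulting
representation $\cH_x$.

Say that a partition has type $r$ if it cuts exactly the dipoles in
$I_1\cup\dots\cup I_r$, and no cell contains two of their ends. These
partitions are cofinal. Indeed, any partition cuts only finitely many
dipoles, so they all lie in $I_1\cup\dots\cup I_r$ for large $r$. Refine it
by making a cell of a short interval on each side of every point of this
set. Choose the outer endpoints of the intervals outside the countable set
of dipole positions. The refinement has type $r$.

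Consider a spin network with sharp labels on $S$, tensored with a vector
that differs from the reference vector in finitely many dipoles. Such
vectors span a dense subspace of $\cH_x$. For a sufficiently fine
partition of type $r$, the sum $A_\cP$ acts on such a vector as
$A_{\rm AL}+b_r$. Since $b_r-z_r\to x$, the limit (\ref{ren}) with
$z_\cP=z_r$ is $A_{\rm AL}+x$.

The partitions and the counterterms do not depend on $x$. On
$\bigoplus_{x\in X}\cH_x$ we therefore obtain a renormalized area whose
spectrum is the closure of $X+\Sigma_a$. This completes the proof of our
second result.

\medskip\noindent{\bf Theorem 2.} {\it In every regular representation and
for every ordering, a renormalized area satisfies (\ref{ideal}). Unless
all values of $g$ lie in one lattice $\delta\mathbb Z$, the gaps in its
spectrum tend to zero at $+\infty$. For the standard ordering, a set
$X\subset\mathbb R$ is the spectrum of a renormalized area in some regular
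representation if and only if it is non-empty and closed and
$X+\Sigma_a\subset X$.}

\section{Commutators}
\label{sec:5}

Two possibilities are left: an ordering with values in a lattice, and an
operator that does not come from Riemann sums at all. We shall test both
against the Poisson brackets of the area. The method is adapted from
Helton's theorem, which relates non-periodic classical orbits to the
differences of eigenvalues of an elliptic operator \cite{helton}.

Fix $v\in S$ and write $P^\lambda=P^\lambda_v$. Let $h_u,h_d$ be the two
holonomies at $v$ used in (\ref{fact}), and put
$W={\rm Tr}(h_d^{-1}h_u)$. This operator changes each of $j_u$ and $j_d$
by $\pm1/2$ and preserves $j_t$.

Classically, the lengths $y=(y_u,y_d,y_t)$ of $J^u$, $J^d$ and $J^u+J^d$
are commuting action variables on the cone
\[
{\cal C}=\{\,|y_u-y_d|<y_t<y_u+y_d\,\}.
\]
The area of the puncture is
$a_{\rm cl}=\frac12(2y_u^2+2y_d^2-y_t^2)^{1/2}$. Under its Hamiltonian
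flow, the Fourier component of $W$ with mode number
$w_\pm=(\frac12,\pm\frac12,0)$ oscillates with frequency
\beq
\omega_\pm(y)=w_\pm\cdot\nabla a_{\rm cl}
=\frac{y_u\pm y_d}{4a_{\rm cl}(y)} . \label{omega}
\eeq
Let $\chi$ be smooth with compact support in ${\cal C}$. The quantum
version of this component, cut off to spins of order $R$, is the bounded
operator
\[
B_R=\sum_\lambda\chi(\lambda/R)\,P^{\lambda+w_\pm}WP^\lambda .
\]
We say that a self-adjoint operator $A$ obeys {\it Dirac's rule} at $v$
if, for both signs and every $\chi$,
\beq
\big\|[A,B_R]-B_R\,\omega_\pm(\lambda(v))\big\|\to0
\quad(R\to\infty). \label{dirac}
\eeq
The commutator is understood as a form on the domain of $A$.

For an operator of the form (\ref{split}), the rule says that
$g(\lambda+w_\pm)-g(\lambda)$ approaches $\omega_\pm(\lambda)$ at large
spin. This holds for $a$ and for $\sqrt{a^2+1/4}$, however they are
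altered on finitely many labels. In what follows we assume only
(\ref{dirac}). The operator $A$ need not be additive, preserve graphs or
commute with the spins.

We first bound $\|B_R\|$ from below. Right translation of $h_u$ by
$q\in SU(2)$ is a unitary on $L^2(K)$ that commutes with the $P^\lambda$.
Replacing $W$ by $W_q={\rm Tr}(h_d^{-1}h_uq)$ thus leaves $\|B_R\|$
unchanged. For a unit vector $\psi$ with label $\lambda$, it follows that
$\|B_R\|^2\geq|\chi(\lambda/R)|^2p_\pm$, where
\[
p_\pm=\int\d q\,\|P^{\lambda+w_\pm}W_q\psi\|^2 .
\]

Let $\varsigma\in\mathbb C^2\otimes\mathbb C^2$ be the normalized singlet,
and put ${\bf h}=h_u^{-1}\otimes h_d^{-1}$. This is a unitary on
$\cH\otimes\mathbb C^2\otimes\mathbb C^2$. We have
${\bf h}\varsigma=(1\otimes h_d^{-1}h_u)\varsigma$, so Schur orthogonality
gives
\[
p_\pm=\|P^{\lambda+w_\pm}{\bf h}(\psi\otimes\varsigma)\|^2 .
\]
By (\ref{cov}), ${\bf h}^*U_v(k){\bf h}=U_v(k)\otimes k_u\otimes k_d$.
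Hence $p_\pm$ is the probability of finding the spins $j_u+\frac12$ and
$j_d\pm\frac12$ when one member of a singlet is added to each of $J^u$ and
$J^d$.

The projections onto spin $j+\frac12$ and $j-\frac12$ are
$(j+1+J\cdot\sigma)/(2j+1)$ and $(j-J\cdot\sigma)/(2j+1)$, where $\sigma$
denotes the Pauli matrices. In the singlet, each $\sigma_i$ has mean zero
and $\langle\sigma_i\otimes\sigma_l\rangle=-\delta_{il}$. Therefore
\begin{align*}
p_+&=\frac{(j_u+1)(j_d+1)-J^u\cdot J^d}{(2j_u+1)(2j_d+1)},\\
p_-&=\frac{(j_u+1)\,j_d+J^u\cdot J^d}{(2j_u+1)(2j_d+1)},
\end{align*}
where $2J^u\cdot J^d=j_t(j_t+1)-j_u(j_u+1)-j_d(j_d+1)$. As
$\lambda/R\to y\in{\cal C}$, these tend to $\frac14(1\mp\cos\vartheta)$,
with
\[
\cos\vartheta=\frac{y_t^2-y_u^2-y_d^2}{2y_uy_d}\in(-1,1).
\]
Both limits are positive, so
\beq
\liminf_{R\to\infty}\|B_R\|>0\quad\mbox{whenever }\chi\neq0. \label{low}
\eeq

Let $\Delta$ be the closure of $\Sp A-\Sp A$. Suppose that
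$\omega_0=\omega_\pm(y)$ is not in $\Delta$, for some $y\in{\cal C}$ and
some sign. Choose a Schwartz function $\varphi$ such that
$\int\varphi(t)e^{i\omega t}\d t$ equals $1$ at $\omega=\omega_0$ and
vanishes for $\omega\in\Delta$. Then, for every bounded $B$,
\beq
\int\varphi(t)\,e^{itA}Be^{-itA}\,\d t=0 . \label{zero}
\eeq
For pure point $A$, this follows by taking matrix elements between
eigenvectors. In general, approximate $A$ uniformly by functions of $A$
that take countably many values, all in $\Sp A$.

If $\|[A,B]-\omega_0B\|\leq\epsilon$, integration in $t$ gives
$\|e^{itA}Be^{-itA}-e^{i\omega_0t}B\|\leq\epsilon|t|$. Together with
(\ref{zero}), this yields
\[
\|B\|\leq C\,\|[A,B]-\omega_0B\|,\qquad C=\int|t\varphi(t)|\,\d t .
\]
Take $\chi\neq0$ supported so close to $y$ that
$|\omega_\pm-\omega_0|\leq1/(2C)$ on its support. Then (\ref{dirac}) gives
$\|B_R\|\leq\frac12\|B_R\|+o(1)$, which contradicts (\ref{low}).

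So $\Delta$ contains every value of (\ref{omega}). As $y_t$ varies,
$2a_{\rm cl}$ runs over $(|y_u-y_d|,\,y_u+y_d)$. Thus $\omega_+$ takes
every value in $(\frac12,\infty)$, and $\omega_-$ takes every value in
$(-\frac12,\frac12)$. Since $\Delta$ is closed and symmetric, it is all of
$\mathbb R$.

The argument also works on the gauge invariant AL space, which is the
setting of \cite{corichi}. Let $S$ be a coordinate disc and give the two
paths a common endpoint. Then $W$ is a Wilson loop, and $B_R$ preserves
that space. Take for $\psi$ a gauge invariant spin network with label
$\lambda$ at $v$, whose graph avoids the last segment of the upward path.
The holonomy of that segment is Haar distributed and plays the role of
$q$, so (\ref{low}) holds again. We arrive at our last result.

\medskip\noindent{\bf Theorem 3.} {\it Let $A$ be a self-adjoint operator
in any regular representation, or on the gauge invariant AL space with $S$
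a coordinate disc. If $A$ obeys Dirac's rule at one point of $S$, then
$\Sp A-\Sp A$ is dense in $\mathbb R$. In particular, $\Sp A$ is not
contained in any set $x_0+\delta\mathbb Z$, even after finitely many of its
points are removed.}

\section{Discussion}
\label{sec:6}

The result of \cite{corichi} concerns operators that detect $j=0$ edges in
the AL representation. We have seen that the obstruction to an ES area
depends neither on that representation nor on the treatment of $j=0$. The
APS sums diverge in every regular representation. With the zero-point term
subtracted, or omitted in empty cells, the gaps of any limit tend to zero.
Adding quantum numbers that record which $j=0$ edges are present does not
help either, because Theorem 3 allows reducible representations. At the
same time, Theorem 1 gives a precise sense in which the standard spectrum
is robust. Changing the representation can remove some of its finite
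eigenvalues, but cannot produce new ones.

Some condition like (\ref{dirac}) is necessary. The ordering
$g=\delta\lceil a/\delta\rceil$ is consistent, takes values in a lattice,
and differs from $a$ by less than $\delta$. The ordering
$g=\frac12(j_u+j_d)$ is consistent and ES, and it gives $j$ at a simple
crossing. Its frequencies are $\frac12$ and $0$. These agree with
(\ref{omega}) for simple crossings, but not inside the cone ${\cal C}$. An
ES area can thus be kept only by giving up the brackets of the flux norm
at punctures with $j_t\neq0$.

Our results do not conflict with the ES operators of
\cite{krasnov,BLV}, which use additional structure on a boundary, or with
that of \cite{wieland}, which quantizes an oriented area built from
boundary spinors. Representations with a background triad require an
extension of the algebra \cite{StT} and are not covered. Their area is the
AL area plus a constant \cite{S10}, so it is not ES either. The
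representation of \cite{BDG}, in which only exponentiated fluxes exist, is
also outside our setting. Finally, everything here is kinematical. We make
no claim about the spectrum of a horizon area after all the constraints
have been solved.

\end{document}
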